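\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{sz}{Satz}[subsection]
\newtheorem{thry}[sz]{Theorem}
\newtheorem{pr}[sz]{Proposition}
\newtheorem{re}[sz]{Remark}
\newtheorem{co}[sz]{Corollary}
\newtheorem{dt}[sz]{Definition}
\newtheorem{lm}[sz]{Lemma}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\g{{\mathfrak g}}
\def\hg{{\mathfrak h}}
\def\tg{{\mathfrak t}}
\def\ad{{\rm ad}}
\def\id{{\rm id}}
\def\im{{\rm im}\,}
\def\Hom{{\rm Hom}}
\def\Vol{{\rm Vol}}
\def\la{\langle}
\def\ra{\rangle}
\def\pf{\noindent{\bf Proof: }}
\def\qed{\hfill\vrule height6pt width6pt depth0pt\bigskip}

\begin{document}

\title{Non-abelian monopole invariants without a proper moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to extract invariants of 4-manifolds from non-abelian monopole equations which have no a priori estimate, and to solve these equations in minimal degree on symplectic manifolds.

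Teleman [T1] attached monopole equations to a compact group $G$ acting on a Hermitian vector space $V$. Their quadratic term is a hyperk\"ahler moment map $\mu$. If $\mu$ is proper, the spinor is bounded, and for $PU(2)$-monopoles this leads to the Uhlenbeck compactification of [T2], [FL1]. For most pairs $(G,V)$, however, $\mu$ is not proper. The spinor can then become arbitrarily large, and the available compactness theorems [HW], [Ta3], [WZ] describe singular limits rather than exclude them. See also [BW], [NT] for the K\"ahler case.

We add to the equations a term $r\,\omega\otimes\zeta$, where $\omega\neq0$ is a self-dual harmonic form, $\zeta$ is a central element of the Lie algebra, and $r$ is large. The behaviour of the equations is then governed by the level set $Z$ of $\mu$ at $\zeta$, and no longer by the level set at $0$. Call $\zeta$ \emph{generic} if it lies in no proper subspace spanned by weights of $V$. For generic $\zeta$ we prove the following.

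\medskip
\noindent{\bf A.} {\it If $\dim_\C V\leq\dim G$, then on every closed 4-manifold with $b_+>0$ each solution satisfies either $\|\Psi\|^2\leq\Lambda r$ or $\|\Psi\|\geq\lambda r$, with positive constants independent of $r$. The solutions of the first kind, called low, have an Uhlenbeck compactification. If $\dim_\C V>\dim G$ and $Z\neq\emptyset$, this dichotomy fails already on the flat torus.}

\medskip
\noindent{\bf B.} {\it If $\dim_\C V<\dim G$, there are no low solutions.}

\medskip
\noindent{\bf C.} {\it If $Z$ is a single free orbit and the Dynkin indices of $V$ are smaller than those of the adjoint representation, then counting low solutions mod 2 gives invariants of smooth 4-manifolds with $b_+>1$. On a symplectic manifold the invariant of the canonical structure equals 1, for every twisting bundle.}

\medskip
These statements are proved in 1.1.5, 1.2.2, 1.2.4, 1.3.1, 1.3.2 and 2.2.2. The basic example for {\bf C} is $G=U(N)$ with $N$ spinors, twisted by an arbitrary bundle of rank $N$. Its moment map is not proper when $N\geq2$.

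The method also says something about proper moment maps. Zentner [Ze] expected that the $U(n)$-monopole equations with one spinor give no invariants for $n\geq2$, and he proved that their moduli spaces can be made empty on K\"ahler surfaces with $b_+>1$. Corollary 1.2.3 proves this on every 4-manifold with $b_+>0$. Theorem 2.2.1 allows $Z$ to be an orbit $G/H$ with non-trivial stabilizer. It identifies the $G$-monopoles of minimal degree on a symplectic manifold with $H$-instantons, at finite $r$.

The large perturbation is Taubes' idea, and for $G=S^1$ the second part of this paper reduces to his theorems [Ta1], [Ta2]. That $U(N)$ gauge theory with $N$ flavours and a Fayet--Iliopoulos term has an isolated vacuum is familiar to physicists [HT]. An analogue on Riemann surfaces is the adiabatic limit of [GS]. Non-abelian monopoles are currently a very active subject. I have not been able to compare the estimates below with the recent proof of the simple type conjecture [HLW], and special cases of them may occur there.

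The question which motivated this work is the Bogomolov--Miyaoka--Yau inequality for symplectic 4-manifolds (see [FL2], [FHP]). \emph{It is not solved here.} The equations for $U(2)$ twisted by the negative spinor bundle are relevant to it, but one would have to follow their solutions down to $r=0$, and our estimates hold only for large $r$. Nor do we claim that the invariants in {\bf C} are independent of the Seiberg--Witten invariants.

The paper has two parts. The first treats arbitrary 4-manifolds, and the second treats symplectic ones.

\section{$G$-monopoles with a large twisting term}

\subsection{The moment map near a central level}

Let $V$ be a Hermitian vector space and $\hat G\subset U(V)$ a closed connected subgroup containing $-\id_V$. Let $G\neq1$ be a closed connected normal subgroup of $\hat G$. Only the $G$-part of the connection will be an unknown. Fix an invariant inner product on $\hat\g=\g\oplus\g^\perp$, and a central element $\zeta\in\g$.

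Put $M:=\HH_+\otimes_\C V$, where $\HH_+$ is the standard representation of $SU(2)$. We use the real inner product on $M$. Let $u_1,u_2,u_3$ be a basis of $su(2)$ with $u_a^2=-1$ and $u_1u_2=u_3$, declared orthonormal. Define
$$\mu=\sum_a u_a\otimes\mu_a:M\longrightarrow su(2)\otimes\g,\qquad \la\mu_a(x),\eta\ra=\la u_a\eta x,x\ra\quad(\eta\in\g).$$
This map is quadratic and $SU(2)\times\hat G$-equivariant. We set
$$\xi(x):=\mu(x)-u_1\otimes\zeta,\qquad Z:=\xi^{-1}(0).$$
The adjoint of $d\mu_x$ sends $\sum u_a\otimes\eta_a$ to $2\sum u_a\eta_ax$.

The adjoint of the operator $u_a\eta\eta'$ is $-u_a\eta'\eta$, and $\zeta$ is orthogonal to all commutators. Hence
\begin{equation}\label{cross}
2\la u_a\eta\eta'x,x\ra=\la\mu_a(x),[\eta,\eta']\ra=\la\xi_a(x),[\eta,\eta']\ra .
\end{equation}
In particular, for $z\in Z$ the four spaces $\g z$, $u_1\g z$, $u_2\g z$, $u_3\g z$ are mutually orthogonal. If $\hg$ is the Lie algebra of the stabilizer of $z$, it follows that
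\begin{equation}\label{kerim}
\ker d\mu_z=\Big(\bigoplus_a u_a\g z\Big)^\perp,\qquad (\im d\mu_z)^\perp=su(2)\otimes\hg .
\end{equation}

\begin{dt}
The element $\zeta$ is \underbar{confining} if the set $\{|\xi|\leq\varepsilon\}$ is bounded for some $\varepsilon>0$. It is \underbar{rigid} if, in addition, $Z$ is a single $G$-orbit of real dimension $\dim_\C V$.
\end{dt}

If $\mu$ is proper, every $\zeta$ is confining. If $\zeta$ is rigid, then (\ref{kerim}) gives $\ker d\mu_z=\g z=T_zZ$. So $d\mu_z$ is injective on the normal space of $Z$. Moreover $|\xi|$ is bounded below outside any neighbourhood of $Z$. Therefore, for rigid $\zeta$,
\begin{equation}\label{rigid}
\min(\delta(x),1)\leq C|\xi(x)|,\qquad\hbox{where }\delta(x):={\rm dist}(x,Z).
\end{equation}

Let $\tg$ be the Lie algebra of a maximal torus of $G$. It contains $\zeta$, and we regard the weights of $V$ as elements of $\tg$.

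\begin{dt}
The element $\zeta$ is \underbar{generic} if it lies in no proper subspace of $\tg$ spanned by weights of $V$.
\end{dt}

The point of the next two statements is that they are uniform in $x$, although $x$ ranges over a possibly unbounded set.

\begin{lm}
If $\zeta$ is generic, there are $\varepsilon,c>0$ such that $|\mu_1(x)-\zeta|\leq\varepsilon$ implies $|\eta x|\geq c|\eta|$ for all $\eta\in\g$.
\end{lm}
\pf The statement is $G$-invariant, so we may assume $\eta\in\tg$. Decompose $V$ into weight spaces and $\HH_+$ into eigenspaces of $u_1$. This gives an orthogonal sum $M=\bigoplus M_j$, in which $\eta$ acts on $M_j$ as $-\la w_j,\eta\ra u_1$ and each $w_j$ is a weight up to sign. Then
$${\rm pr}_\tg\,\mu_1(x)=\sum_j|x_j|^2w_j,\qquad|\eta x|^2=\sum_j|x_j|^2\la w_j,\eta\ra^2 .$$
Let $3\varepsilon$ be the least distance from $\zeta$ to a proper subspace spanned by weights. Choose $\theta>0$ with $\theta\sum_j|w_j|\leq\varepsilon$.

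If $|\mu_1(x)-\zeta|\leq\varepsilon$, the span of those $w_j$ with $|x_j|^2\geq\theta$ passes within $2\varepsilon$ of $\zeta$. Hence this span is $\tg$. There are only finitely many spanning subsets of $\{w_j\}$, so the second formula gives the claim.
\qed

\begin{pr}
If $\zeta$ is generic, there are $\varepsilon,c>0$ with the following property. For every $x$ with $|\xi(x)|\leq\varepsilon$ there is a point $z\in Z$ with $|x-z|\leq|\xi(x)|/c$.
\end{pr}
\pf By (\ref{cross}) and the lemma,
$$\Big|\sum_a u_a\xi_ax\Big|^2=\sum_a|\xi_ax|^2+3\la\xi_1,[\xi_2,\xi_3]\ra\geq c^2|\xi|^2-C|\xi|^3 .$$
Here $C$ depends only on $\g$. After decreasing $\varepsilon$, the gradient $2\sum u_a\xi_ax/|\xi|$ of the function $|\xi|$ therefore has norm at least $c$ on $\{0<|\xi|\leq\varepsilon\}$. The downward gradient line from $x$ has length at most $|\xi(x)|/c$, so it converges, and its limit lies in $Z$.
\qed

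\begin{co}
Let $\zeta$ be generic.\\
1. If $\dim_\C V<\dim G$, then $Z=\emptyset$.\\
2. If $\dim_\C V=\dim G$, or if $Z=\emptyset$, then $\zeta$ is confining.\\
3. In all other cases $Z$ is unbounded.\\
4. If $Z$ is a single orbit, then $\zeta$ is rigid.
\end{co}
\pf By Lemma 1.1.3 the stabilizers on $Z$ are finite. By (\ref{kerim}), $Z$ is a manifold, and $Z/G$ has dimension $4(\dim_\C V-\dim G)$. This gives 1.

If this dimension is zero, the orbits are the connected components of $Z$. A real algebraic set has finitely many components, so $Z$ is compact. Now 2 follows from Proposition 1.1.4.

The quotient $Z/G$ is a hyperk\"ahler orbifold [HKLR]. The invariant 1-form $\la u_2x,dx\ra$ vanishes on the orbits in $Z$, since $\mu_2=0$ there. Hence the second K\"ahler form of $Z/G$ is exact, and $Z/G$ cannot be compact, non-empty and of positive dimension. This gives 3. Finally, 4 follows from the dimension formula and 2.
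\qed

\noindent{\bf Examples:} Write $x=s_1\otimes\alpha+s_2\otimes\beta$, where $s_1,s_2$ are unit vectors with $u_1s_1=-is_1$ and $u_1s_2=is_2$.

\medskip\noindent
1. Let $G=U(N)$ act on $V=\Hom(\C^k,\C^N)$. Let $\hat G$ be the image of $U(k)\times U(N)$, and take the trace metric on $\g$ and $\zeta=i\,\id$. Then $\mu_1=i(\alpha\alpha^*-\beta\beta^*)$, and $\mu_2=\mu_3=0$ means $\alpha\beta^*=0$. The element $\zeta$ is generic.

For $k\geq2$ the map $\mu$ is not proper: it vanishes when $\alpha$ and $\beta$ are the elementary matrices $E_{11}$ and $E_{12}$. For $k<N$ we have $Z=\emptyset$. For $k=N$, the equation $\mu_1=\zeta$ makes $\alpha$ invertible, so $\beta=0$ on $Z$. Thus $Z=U(N)$ is one free orbit.

\medskip\noindent
2. Let $V$ be the space of framed representations of a quiver without loops, with $G=\prod U(v_j)$ acting faithfully, and let $\zeta=i\,\id$. A proper subspace spanned by weights is annihilated by a non-zero vector with entries $0$ and $1$. So $\zeta$ is generic. The group acts freely on $Z$, and $Z/G$ is Nakajima's quiver variety. It is a point when the dimension vector corresponds to an extremal weight [N].

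\medskip\noindent
3. Let $G=\hat G=U(n)/\{\pm1\}$ act on symmetric matrices, or on skew matrices with $n\geq4$ even. Up to a positive factor, the formulas of Example 1 hold.

Here $\mu$ is proper. Indeed, if $\mu=0$, then $\alpha$ and $\beta$ have the same image. So do $\alpha^*=\pm\bar\alpha$ and $\beta^*=\pm\bar\beta$. Since $\alpha$ is injective on $\im\alpha^*$, the equation $\alpha\beta^*=0$ forces $\beta=0$, and then $\alpha=0$.

For $\zeta=i\,\id$, the set $Z$ consists, up to scale, of the symmetric (respectively skew) unitary matrices. This is a single orbit of dimension $\dim_\C V$. So $\zeta$ is rigid, with stabilizer $O(n)/\{\pm1\}$ (respectively $Sp(n/2)/\{\pm1\}$).

\subsection{The equations and the gap theorem}

Let $X$ be a closed connected oriented Riemannian 4-manifold with $b_+>0$. Let $P$ be a $Spin^{\hat G}(4)$-structure on $X$, that is, a lift of the frame bundle to $Spin(4)\times_{\Z_2}\hat G$ (see [T1]). It has spinor bundles $\Sigma^\pm$ with fibres $\HH_\pm\otimes V$, and adjoint bundles $\ad_+$ and $\g_P$ with fibres $su(2)$ and $\g$. Clifford multiplication gives an isomorphism $\Gamma:\Lambda^2_+\to\ad_+$, which multiplies norms by $\sqrt2$.

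We fix a connection on $P/G$ lifting the Levi-Civita connection. The bundle $P/G$ with this connection will be called the \underbar{background}. Let ${\cal A}(P)$ be the space of connections on $P$ inducing the given one on $P/G$. It is an affine space over $A^1(\g_P)$. The gauge group consists of the sections of $P\times_{\rm Ad}G$.

The $\hat\g$-part of the curvature of $A\in{\cal A}(P)$ is a sum $F_A+F^\perp$. Here $F_A$ has values in $\g_P$, and $F^\perp$ is determined by the background. Put $\Phi_A:=\Gamma(F_A^+)$. The Weitzenb\"ock formula gives
\begin{equation}\label{W}
\la D_A^*D_A\Psi,\Psi\ra=\la\nabla_A^*\nabla_A\Psi,\Psi\ra+\la S_0\Psi,\Psi\ra+\la\Phi_A,\mu(\Psi)\ra ,
\end{equation}
where $S_0=\frac s4+\Gamma(F^{\perp,+})$ and $s$ is the scalar curvature.

Choose a self-dual harmonic form $\omega\neq0$ and put $\varpi:=\Gamma(\omega)$. The class $c_\zeta(P):=-2[\la F_A,\zeta\ra]\in H^2(X,\R)$ does not depend on $A$, and
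\begin{equation}\label{CW}
\int_X\la\Phi_A,\varpi\otimes\zeta\ra=-c_\zeta(P)\cdot[\omega].
\end{equation}

A \underbar{perturbation} is a pair $\pi=(\sigma,\tau)$ of smooth, fibre-preserving, $G$-equivariant maps with compact support,
$$\sigma:\Sigma^+\to\Sigma^-,\qquad\tau:\Sigma^+\to\ad_+\otimes\g_P .$$
Such maps are sections of a bundle associated with $P/G$. So one perturbation can be used for all structures with the same background. Its \underbar{size} is $\|\sigma\|_{C^1}+\|\tau\|_{C^0}$. We study the equations
$$D_A\Psi=\sigma(\Psi),\qquad\Phi_A=\mu(\Psi)-r\,\varpi\otimes\zeta+\tau(\Psi).\eqno(SW_r)$$
For $\pi=0$ these are the twisted monopole equations of [T1]. Norms without a subscript are $L^2$-norms.

Throughout, constants may depend on the metric, on $\omega$, on the background, on $c_\zeta(P)$ and on a bound for the size of $\pi$. They are uniform when these data vary in a compact family. They depend neither on $r$ nor on the instanton numbers of $P$.

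\begin{lm}
For $r\geq1$, every solution of $(SW_r)$ satisfies
\begin{equation}\label{energy}
\|\nabla_A\Psi\|^2+\|\mu(\Psi)-r\varpi\otimes\zeta\|^2\leq C(\|\Psi\|^2+r),
\end{equation}
\begin{equation}\label{sup}
\sup|\Psi|^2\leq C(\|\Psi\|^2+r^2).
\end{equation}
\end{lm}
\pf Put $\Xi:=\mu(\Psi)-r\varpi\otimes\zeta$, so that $\Phi_A=\Xi+\tau$. Then
$$\la\Phi_A,\mu(\Psi)\ra=\la\Xi+\tau,\Xi\ra+r\la\Phi_A,\varpi\otimes\zeta\ra .$$
Integrate (\ref{W}), and use (\ref{CW}) and the boundedness of $\sigma$ and $\tau$. This gives (\ref{energy}).

Pointwise, completing the square gives $\la\Phi_A,\mu(\Psi)\ra\geq-\frac14|r\varpi\otimes\zeta-\tau|^2$. Also $|D_A^*(\sigma(\Psi))|\leq C(1+|\nabla_A\Psi|)$. So (\ref{W}) yields
$$d^*d|\Psi|^2\leq C(|\Psi|^2+r^2).$$
The mean value inequality for subsolutions gives (\ref{sup}).
\qed

\begin{thry}
Let $\zeta$ be confining. There are $\Lambda,\lambda,r_0>0$ such that, for $r\geq r_0$, every solution of $(SW_r)$ satisfies exactly one of the inequalities
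$$\|\Psi\|^2\leq\Lambda r,\qquad\|\Psi\|\geq\lambda r .$$
If $Z=\emptyset$, the first case does not occur. If $\mu$ is proper, the second case does not occur.
\end{thry}
\pf By homogeneity and $SU(2)$-equivariance, there are $\varepsilon>0$ and $R\geq0$ such that
\begin{equation}\label{conf}
|\mu(x)-u\otimes\zeta|\geq\varepsilon|u|\qquad\hbox{whenever }u\in su(2)\hbox{ and }|x|^2\geq R|u| .
\end{equation}
Put $v:=\Vol(X)$, $\Lambda:=1+2vR\max|\varpi|$ and $t:=\|\Psi\|$.

Suppose that $t^2>\Lambda r$. The function $f:=|\Psi|/t$ has $\|f\|=1$. By (\ref{energy}), Kato's inequality and the Sobolev embedding, $\int f^4\leq C_1$. The set $U:=\{f^2\geq1/2v\}$ satisfies $\int_Uf^2\geq\frac12$. By the Cauchy--Schwarz inequality, $\Vol(U)\geq1/4C_1$.

The zero set of the harmonic form $\omega$ has measure zero [B]. Hence $\int_U|\varpi|^2\geq m$, for a constant $m>0$ independent of $U$. On $U$ we have $|\Psi|^2\geq Rr|\varpi|$. So (\ref{conf}) and (\ref{energy}) give
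$$\varepsilon^2r^2m\leq2Ct^2 .$$
This is the second inequality. For large $r$ the two inequalities exclude each other.

If $Z=\emptyset$, we can take $R=0$ in (\ref{conf}) after decreasing $\varepsilon$. Then $\varepsilon^2r^2\|\varpi\|^2\leq C(t^2+r)$. For large $r$ this is incompatible with $t^2\leq\Lambda r$.

If $\mu$ is proper, then $\|\mu(\Psi)\|\geq ct^2$ for some $c>0$. Now (\ref{energy}) gives $t^2\leq C'r$, which excludes the second case for large $r$.
\qed

Solutions with $\|\Psi\|^2\leq\Lambda r$ will be called \underbar{low}. Their gauge equivalence classes form an open and closed subset ${\cal M}^{\rm low}_r(P)$ of the moduli space.

\begin{co}
Let $b_+(X)>0$ and $n\geq2$. For large $r$, the $U(n)$-monopole equations with $V=\C^n$ and twisting term $r\varpi\otimes i\,\id$ have no solutions. The bound on $r$ is independent of the second Chern class.
\end{co}
\pf For any invariant metric on $u(n)$, the element $i\,\id$ is generic. Since $n<n^2$, we have $Z=\emptyset$. The moment map is proper: for vectors $\alpha$ and $\beta$, the equations $\alpha\beta^*=0$ and $\alpha\alpha^*=\beta\beta^*$ force $\alpha=\beta=0$. So both cases of the theorem are excluded.
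\qed

\begin{re}
For generic $\zeta$, the hypothesis of Theorem 1.2.2 is necessary.
\end{re}
Indeed, if $\zeta$ is generic and not confining, then $Z$ is unbounded by Corollary 1.1.5. Being real algebraic, it contains points of every sufficiently large norm. Take a flat torus with trivial $P$ and constant $\varpi=u_1$. For every $z\in Z$, the trivial connection and the constant spinor $\sqrt r\,z$ solve $(SW_r)$ with $\pi=0$.

\subsection{Moduli spaces and invariants}

The expected dimension $d(P)$ is the real index of $D_A\oplus(d_A^*+d_A^+)$.

Let $\g_j$ be the simple ideals of $\g$, with dual Coxeter numbers $h_j$. Let $\ell_j$ be the Dynkin index of $V$ as a representation of $\g_j$, normalized to be $1$ for the standard representation of $su(n)$. Suppose that $P'$ is obtained from $P$ by a modification at finitely many points which lowers the $j$-th instanton number by $k_j$. Then $P'$ has the same background and the same class $c_\zeta$ as $P$. By the index theorem,
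\begin{equation}\label{drop}
d(P')=d(P)-2\sum_jk_j(2h_j-\ell_j).
\end{equation}

\begin{pr}
Let $\zeta$ be confining and fix $r\geq r_0$. Every sequence of low solutions on $P$ has a subsequence which converges smoothly modulo gauge, away from a finite set, to a low solution on such a structure $P'$. All $k_j$ are non-negative. If they all vanish, the convergence is smooth on $X$. The same holds for a convergent sequence of parameters.
\end{pr}
\pf By (\ref{sup}), $\Psi$ and $F_A^+$ are uniformly bounded. By the Chern--Weil formula, so is $\|F_A\|$. These bounds are the input of the usual argument ([DK, 4.4], [FL1], [T2]), which runs as follows.

On a ball where $F_A$ has small $L^2$-norm, choose Uhlenbeck's Coulomb gauge [U1] for the $\g$-part $a$ of the connection. Then $d^*a=0$, the form $a$ is small in $L^4$, and $d^+a+(a\wedge a)^+$ is bounded. This gives interior $L^p_1$-bounds on $a$ for all finite $p$. Used alternately, the two equations then bound all derivatives of $a$ and $\Psi$. So a subsequence converges away from the finitely many points where curvature concentrates.

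The limit has $F_A,\nabla_A\Psi\in L^2$ and $\Psi\in L^\infty$. By [U2], the connection extends over the punctures as an $L^2_1$-connection on a structure $P'$. The equations hold weakly there, and the same estimates show that the solution is smooth in Coulomb gauge. It is low by dominated convergence.

The central part of the curvature is closed and has bounded self-dual part, so it does not concentrate. In each simple factor only anti-self-dual curvature concentrates. So the lost energy in the $j$-th factor is a positive multiple of $k_j$.
\qed

\begin{thry}
Suppose that $\zeta$ is confining, that $G$ acts freely on $Z$, and that $\ell_j<2h_j$ for all $j$. Let $d(P)=0$. For large $r$ and generic $\pi$, the space ${\cal M}^{\rm low}_r(P)$ consists of finitely many regular points with trivial stabilizer. If $b_+(X)>1$, then
$$I(P):=\#{\cal M}^{\rm low}_r(P)\bmod 2$$
is independent of the metric, of $\omega$, of the background connection, of $r$ and of $\pi$.
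\end{thry}
\pf For a low solution, (\ref{energy}) gives $\|\mu(\Psi)-r\varpi\otimes\zeta\|^2\leq Cr$. So there is a point at which $|\varpi|\geq\frac12\max|\varpi|$ and $|\mu(\Psi)-r\varpi\otimes\zeta|\leq C\sqrt r$. In a suitable frame at this point, $x:=\Psi/\sqrt{r|\varpi|}$ satisfies $|\xi(x)|\leq C/\sqrt r$.

Since $\zeta$ is confining, $x$ is close to $Z$ when $r$ is large. The points of $M$ with trivial stabilizer form an open set containing $Z$. Hence $\Psi$ has trivial stabilizer over a non-empty open set $W\subset X$. In particular, the solution has trivial stabilizer in the gauge group.

At a point of a free orbit, a compactly supported equivariant map can take any prescribed value. Consider an element of the cokernel of the linearized equations, with $\pi$ allowed to vary. Varying $\pi$ over small subsets of $W$, we see that this element vanishes on $W$. Extended by zero in $A^0(\g_P)$, it lies in the kernel of the adjoint of the gauge-fixed linearization. That operator is of Dirac type up to terms of order zero. By unique continuation, the element vanishes.

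The Sard--Smale theorem now shows that, for generic $\pi$, the low moduli spaces are regular for all the countably many structures with the given background and class $c_\zeta$. The same holds for the parametrized moduli spaces over a generic path of perturbations with regular endpoints.

By (\ref{drop}) and the hypothesis on the $\ell_j$, bubbling lowers the expected dimension by at least $2$. The lower strata in Proposition 1.3.1 are therefore empty, even in a one-parameter family. So ${\cal M}^{\rm low}_r(P)$ is finite.

If $b_+>1$, any two choices of metric, form $\omega\neq0$ and background connection can be joined by a path. For large $r$, Theorem 1.2.2 holds uniformly along this path. Thus no solution enters or leaves the low part, and the parametrized low moduli space is a compact 1-manifold. The same argument applies to a path along which $r$ increases.
\qed

For $U(N)$ with $N$ spinors we have $\ell=h=N$, so the theorem applies.

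\section{$G$-monopoles on symplectic manifolds}

In this part $\zeta$ is rigid, and we write $Z=G/H$. Let $(X,\omega)$ be a closed connected symplectic 4-manifold. Choose a compatible metric, scaled so that $|\varpi|=1$.

\subsection{An energy identity}

The section $\varpi$ reduces the structure group of $P$ to
$$L:=(U(1)\times SU(2)\times\hat G)/\Z_2,\qquad U(1)=\exp(\R u_1).$$
This group preserves $Z$. So we obtain a bundle $Z_P\subset\Sigma^+$ with fibre $Z$. For a spinor $\psi$ we write $\xi=\mu(\psi)-\varpi\otimes\zeta$, and we denote by $\delta$ the fibrewise distance from $\psi$ to $Z_P$.

Put $b:=\frac12\varpi\nabla\varpi$. This is a 1-form with values in $\varpi^\perp\subset\ad_+$. The connection
$$\nabla'_A:=\nabla_A-b$$
makes $\varpi$ parallel. It therefore preserves $Z_P$, and $|d\delta|\leq|\nabla_A'\psi|$ almost everywhere.

For an orthonormal frame $(e_i)$ we have
$$\sum_ie_i\cdot b_i=-\tfrac12\Big(\sum_ie_i\cdot\nabla_i\varpi\Big)\varpi=0,$$
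because $\omega$ is closed and coclosed. Hence $D_A$ is also the Clifford contraction of $\nabla'_A$.

\begin{pr}
There are a smooth $G$-equivariant fibre-preserving map $q:\Sigma^+\to\ad_+\otimes\g_P$ with compact support, and constants $c_0$ and $C$, with the following properties. They depend only on $(X,\omega)$, the metric and the background. We have $q(z)\in\im d\mu_z$ for $z\in Z_P$. With
$$\deg P:=c_\zeta(P)\cdot[\omega]-c_0,$$
every pair $(A,\psi)\in{\cal A}(P)\times A^0(\Sigma^+)$ satisfies
\begin{equation}\label{id}
\|D_A\psi\|^2=\|\nabla'_A\psi\|^2+\int_X\la\Phi_A+q(\psi),\xi\ra-\deg P+{\cal E},
\end{equation}
where $|{\cal E}|\leq C\int_X(\delta|\nabla'_A\psi|+\delta^2)$.
\end{pr}
\pf By (\ref{W}) and (\ref{CW}),
$$\|D_A\psi\|^2=\|\nabla'_A\psi\|^2+2\int\la\nabla'_A\psi,b\psi\ra+\int\la S\psi,\psi\ra+\int\la\Phi_A,\xi\ra-c_\zeta(P)\cdot[\omega].$$
Here $S=S_0+\sum b_i^*b_i$ is symmetric and commutes with $G$. We rewrite the second and third terms.

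Recall that $\ker d\mu_z=T_zZ=\g z$ for $z\in Z$. So for every $w\perp\g z$ there is a unique $R_zw\in\im d\mu_z$ with
$$\la v,w\ra=\la d\mu_z(v),R_zw\ra\qquad\hbox{for all }v\in M .$$
This applies to $w=uz$ with $u\perp u_1$, since $\mu_2(z)=\mu_3(z)=0$. It also applies to $w=Sz$, since $\la Sx,x\ra$ is $G$-invariant.

Let $\nu$ be the nearest point projection of an invariant tubular neighbourhood onto $Z$. Let $\chi$ be an invariant cut-off function, supported in this neighbourhood and equal to $1$ near $Z$. For $u\perp u_1$ put
$$\eta(u,x):=\chi(x)R_{\nu(x)}(u\,\nu(x)).$$
This map is $L$-equivariant, and
$$|\la v,ux\ra-\la d\mu_x(v),\eta(u,x)\ra|\leq C\delta(x)|u||v| .$$
Indeed, the expression between the bars is smooth in $x$ and vanishes on $Z$. Outside a compact set, $\eta=0$ and $|x|\leq C\delta(x)$.

We have $\nabla'_A\xi=d\mu_\psi(\nabla'_A\psi)$. Thus, up to an error of the permitted form,
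$$\int\la\nabla'_A\psi,b\psi\ra=\int\sum_i\la\nabla'_{A,i}\xi,\eta(b_i,\psi)\ra .$$
Integrate by parts. The term in which the derivative falls on $\psi$ is a permitted error, since $|\xi|\leq C\delta$ on the support of $\chi$. What remains is $-\int\la\xi,\eta({\rm div}\,b,\psi)\ra$. The divergence is formed with the connection induced by $\nabla'_A$ on $\varpi^\perp$, which does not depend on $A$.

Since $Z$ is a single orbit, $\la Sz,z\ra$ is constant on each fibre of $Z_P$. It defines a function $f_0$ on $X$. Taylor expansion along the normal directions of $Z$ gives
$$\la Sx,x\ra=f_0+2\la\xi(x),\chi(x)R_{\nu(x)}(S\nu(x))\ra+O(\delta(x)^2).$$
This estimate also holds away from $Z$, where $1+|x|^2\leq C\delta(x)^2$.

The proposition follows with $c_0:=\int f_0$ and
$$q(x):=2\chi(x)R_{\nu(x)}(S\nu(x))-2\eta({\rm div}\,b,x).$$
\qed

From now on we use the perturbation
$$\sigma=0,\qquad\tau(\Psi)=-q(\Psi/\sqrt r).$$
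Its size is independent of $r$. It plays the role of the curvature term which Taubes adds in the abelian case. With $\Psi=\sqrt r\,\psi$, the equations $(SW_r)$ become
\begin{equation}\label{T}
D_A\psi=0,\qquad\Phi_A+q(\psi)=r\xi .
\end{equation}

\subsection{Monopoles of minimal degree}

A section $\psi$ of $Z_P$ reduces the structure group from $L$ to the stabilizer of a point of $Z$. This stabilizer is an extension of $L/G$ by $H$. Let $\hg_\psi\subset\g_P$ be the bundle of infinitesimal stabilizers of $\psi$.

Since $T_zZ=\g z$, there are connections $A\in{\cal A}(P)$ with $\nabla'_A\psi=0$. They form an affine space over $A^1(\hg_\psi)$. They correspond to the connections on the reduced bundle which induce a fixed connection on the associated $L/G$-bundle.

We call such a pair $(A,\psi)$ an \underbar{$H$-instanton} if the $\hg_\psi$-component of $F_A^+$ vanishes. This is anti-self-duality in the same relative sense as for unitary connections with fixed determinant.

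\begin{thry}
Let $\zeta$ be rigid and let $r$ be sufficiently large.\\
1. If $\deg P<0$, the equations (\ref{T}) have no low solutions.\\
2. If $Z_P$ has a section, then $\deg P=0$.\\
3. If $\deg P=0$, the low solutions of (\ref{T}) are exactly the $H$-instantons.\\
If $\mu$ is proper, the word ``low'' can be omitted.
\end{thry}
\pf For a solution of (\ref{T}), the identity (\ref{id}) gives
\begin{equation}\label{first}
\tfrac12\|\nabla'_A\psi\|^2+r\|\xi\|^2\leq\deg P+C\|\delta\|^2 .
\end{equation}
The function $|\xi|$ need not grow at infinity, so it does not control $\delta$ by itself. We therefore split $\delta=\min(\delta,1)+w$, where $w:=\max(\delta-1,0)$. The first summand is at most $C|\xi|$, by (\ref{rigid}).

If the solution is low, (\ref{energy}) gives $\|\xi\|^2\leq C/r$. By (\ref{rigid}), the set $\{w>0\}$ then has volume at most $C/r$. The H\"older and Sobolev inequalities give
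$$\|w\|^2\leq Cr^{-1/2}(\|dw\|^2+\|w\|^2).$$
Hence, for large $r$,
$$\|\delta\|^2\leq C\|\xi\|^2+Cr^{-1/2}\|\nabla'_A\psi\|^2 .$$
Inserting this in (\ref{first}), we obtain for large $r$
$$\tfrac14\|\nabla'_A\psi\|^2+\tfrac r2\|\xi\|^2\leq\deg P .$$
This proves 1. It also shows that, when $\deg P=0$, the spinor of a low solution is a $\nabla'_A$-parallel section of $Z_P$.

Conversely, let $\psi$ be any section of $Z_P$, and choose $A$ with $\nabla'_A\psi=0$. Then $D_A\psi=0$, and (\ref{id}) reduces to $\deg P=0$. This proves 2.

Now apply (\ref{id}) to $(A,\psi+\epsilon v)$, where $v$ is an arbitrary spinor. The only term of first order in $\epsilon$ is
$$\epsilon\int\la\Phi_A+q(\psi),d\mu_\psi(v)\ra .$$
So this integral vanishes for all $v$. By (\ref{kerim}), $\Phi_A+q(\psi)$ takes values in $\ad_+\otimes\hg_\psi$. On the other hand $q(\psi)$ is orthogonal to this bundle. Therefore $\Phi_A+q(\psi)$ is the $\hg_\psi$-component of $\Phi_A$.

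Thus $(A,\psi)$ solves (\ref{T}) if and only if it is an $H$-instanton. Such a solution has $\|\Psi\|^2=O(r)$, so it is low. This proves 3. The last assertion follows from Theorem 1.2.2.
\qed

Applied to Example 3, the theorem identifies entire monopole moduli spaces for the unitary group with moduli spaces of orthogonal or symplectic instantons. No integrability of the almost complex structure is needed.

Suppose now that $H=1$. The stabilizer in $L$ of a point of $Z$ then maps isomorphically onto $L/G$. So over any background there is, up to isomorphism, exactly one structure for which $Z_P$ has a section. We call it the \underbar{canonical} structure $P^{\rm can}$.

\begin{thry}
Let $\zeta$ be rigid with $H=1$, and fix any background. Then $d(P^{\rm can})=0$. For large $r$, the low moduli space of (\ref{T}) on $P^{\rm can}$ is a single regular point.

Suppose moreover that $b_+(X)>1$ and $\ell_j<2h_j$ for all $j$. Then $I(P^{\rm can})=1$. Any $P$ with the same background, $d(P)=0$ and $I(P)\neq0$ satisfies
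$$c_\zeta(P)\cdot[\omega]\geq c_\zeta(P^{\rm can})\cdot[\omega],$$
with equality only for $P\simeq P^{\rm can}$.
\end{thry}
\pf The section $\psi$ of $Z_P$ is unique up to gauge, and it determines $A$. By Theorem 2.2.1, the low moduli space is one point.

Consider the bundle maps
$$(\R\oplus\ad_+)\otimes\g_P\to\Sigma^+,\quad u\otimes\eta\mapsto u\eta\psi,\qquad
\Lambda^1\otimes\g_P\to\Sigma^-,\quad a\mapsto a\cdot\psi .$$
The first is an isomorphism, by the orthogonality noted after (\ref{cross}) and the equality $\dim G=\dim_\C V$. Together the two maps intertwine the Clifford multiplications, so the second is an isomorphism too. They identify the symbol of $D_A$ with that of the adjoint of $d_A^*+d_A^+$, up to non-zero constant factors on the summands. Hence $d(P^{\rm can})=0$.

For regularity it now suffices to show that every solution $(a,v)$ of the linearized equations is an infinitesimal gauge transformation. Along the path $(A_\epsilon,\psi_\epsilon)=(A+\epsilon a,\psi+\epsilon v)$, both equations (\ref{T}) hold up to $O(\epsilon^2)$. Moreover $\delta_\epsilon\leq C|\xi_\epsilon|=O(\epsilon)$ for small $\epsilon$. So (\ref{id}) gives
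$$\tfrac12\|\nabla'_{A_\epsilon}\psi_\epsilon\|^2+(r-C)\|\xi_\epsilon\|^2\leq O(|\epsilon|^3).$$
For $r>C$ it follows that $d\mu_\psi(v)=0$ and $\nabla'_Av+a\psi=0$. The first equation says that $v=f\psi$ with $f\in A^0(\g_P)$. The second then gives $a=-d_Af$, as required.

By Theorem 2.2.1, all other structures with this background and with $\deg P\leq0$ have no low solutions. Our perturbation is therefore regular for $P^{\rm can}$ and for all its lower strata. It can thus be used to compute the invariants in Theorem 1.3.2, and the remaining assertions follow.
\qed

\noindent{\bf Example:} Let $E$ and $F$ be Hermitian bundles of rank $N$ on a symplectic 4-manifold with $b_+>1$. Fix any unitary connection on $E$. Consider the $U(N)$-monopole equations for a connection on $F$ and a spinor
$$\Psi\in A^0\big((\Lambda^{00}\oplus\Lambda^{02})\otimes\Hom(E,F)\big).$$
This is Example 1 with $k=N$, so the moment map is not proper for $N\geq2$. The canonical structure is $F=E$. For large $r$, its only low solution is $\Psi=(\sqrt r\,\id_E,0)$ up to gauge, and its invariant is $1$. If $F\not\simeq E$, low solutions of (\ref{T}) can exist for arbitrarily large $r$ only when $c_1(F)\cdot[\omega]>c_1(E)\cdot[\omega]$.

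\newpage
\centerline{\large\bf References}
\vspace{6mm}
\parindent0cm
\parskip4pt

[B] B\"ar, C.: {\it On nodal sets for Dirac and Laplace operators}, Commun. Math. Phys. 188, 709--721 (1997)

[BW] Bryan, J.; Wentworth, R.: {\it The multi-monopole equations for K\"ahler surfaces}, Turkish J. Math. 20, 119--128 (1996)

[DK] Donaldson, S.; Kronheimer, P.: {\it The geometry of four-manifolds}, Oxford University Press 1990

[FHP] Fushida-Hardy, S.; Harris, R.; Park, B. D.: {\it Slope inequalities for the geography problem of spin symplectic 4-manifolds}, arXiv:2608.25889

[FL1] Feehan, P.; Leness, T.: {\it PU(2) monopoles. I: Regularity, Uhlenbeck compactness, and transversality}, J. Diff. Geom. 49, 265--410 (1998)

[FL2] Feehan, P.; Leness, T.: {\it Virtual Morse--Bott index, moduli spaces of pairs, and applications to topology of smooth four-manifolds}, arXiv:2010.15789

[GS] Gaio, A. R.; Salamon, D.: {\it Gromov--Witten invariants of symplectic quotients and adiabatic limits}, J. Symplectic Geom. 3, 55--159 (2005)

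[HKLR] Hitchin, N.; Karlhede, A.; Lindstr\"om, U.; Ro\v cek, M.: {\it Hyperk\"ahler metrics and supersymmetry}, Commun. Math. Phys. 108, 535--589 (1987)

[HLW] He; Li; Wang: {\it The Seiberg--Witten simple type conjecture}, arXiv:2612.19395

[HT] Hanany, A.; Tong, D.: {\it Vortices, instantons and branes}, JHEP 07 (2003) 037

[HW] Haydys, A.; Walpuski, T.: {\it A compactness theorem for the Seiberg--Witten equation with multiple spinors in dimension three}, Geom. Funct. Anal. 25, 1799--1821 (2015)

[N] Nakajima, H.: {\it Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. 76, 365--416 (1994)

[NT] Nguyen, M. L.; Thakar, O.: {\it Vector bundles on spin K\"ahler surfaces and the multi-spinor Seiberg--Witten equations}, arXiv:2611.17647

[T1] Teleman, A.: {\it Non-abelian Seiberg--Witten theory and stable oriented pairs}, Int. J. Math. 8, 507--535 (1997)

[T2] Teleman, A.: {\it Moduli spaces of $PU(2)$-monopoles}, Asian J. Math. 4, 391--435 (2000)

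[Ta1] Taubes, C. H.: {\it The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1, 809--822 (1994)

[Ta2] Taubes, C. H.: {\it More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2, 9--13 (1995)

[Ta3] Taubes, C. H.: {\it On the behavior of sequences of solutions to $U(1)$ Seiberg--Witten systems in dimension 4}, arXiv:1610.07163

[U1] Uhlenbeck, K.: {\it Connections with $L^p$ bounds on curvature}, Commun. Math. Phys. 83, 31--42 (1982)

[U2] Uhlenbeck, K.: {\it The Chern classes of Sobolev connections}, Commun. Math. Phys. 101, 449--457 (1985)

[WZ] Walpuski, T.; Zhang, B.: {\it On the compactness problem for a family of generalized Seiberg--Witten equations in dimension 3}, Duke Math. J. 170, 3891--3934 (2021)

[Ze] Zentner, R.: {\it What to expect from $U(n)$ Seiberg--Witten monopoles for $n>1$}, Preprint (2009)

\end{document}
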